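\documentclass[reqno,10pt,centertags]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\ol}{\overline}
\newcommand{\ga}{\gamma}
\newcommand{\Om}{\Omega}
\newcommand{\dOm}{{\partial\Omega}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dom}{dom}
\renewcommand{\Re}{\operatorname{Re}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Spectral Truncation and the Jost--Pais Formula]{Spectral Truncation,
Modified Fredholm Determinants, and the Multi-Dimensional Jost--Pais Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Gesztesy, Latushkin, Mitrea, and
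Zinchenko that expresses the ratio of the Neumann and Dirichlet perturbation
determinants of $-\Delta+V$ in terms of operators on the boundary. Here $V$ is
complex-valued and square integrable on a domain in $\bbR^2$ or $\bbR^3$. We
truncate $V$ with the spectral projections of the Dirichlet Laplacian and sum
a geometric series.

The proof uses first-order Sobolev spaces and Hilbert--Schmidt and trace class
operators. It needs no $H^2$-regularity, and it applies to every Lipschitz
domain with compact boundary.
\end{abstract}

\maketitle

{\scriptsize\tableofcontents}

\section{Introduction} \label{s1}

Jost and Pais \cite{JP51} discovered that the perturbation determinant of a
half-line Schr\"odinger operator is the boundary value of the Jost solution.
Gesztesy, Latushkin, Mitrea, and Zinchenko \cite[Theorem 6.11]{GLMZ05} found a
counterpart for domains $\Om\subset\bbR^n$, $n=2,3$, with compact boundary of
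class $C^{1,r}$, $1/2<r<1$, and potentials $V\in L^2(\Om)$. Up to an explicit
exponential factor, the quotient of the Neumann and Dirichlet
Birman--Schwinger determinants is a modified Fredholm determinant in
$L^2(\dOm)$. Our aim is a simpler proof of this theorem, including its trace
ideal assertions.

The algebra behind the formula is brief, and we take it from \cite{GLMZ05}. The
difference of the two free resolvents factors through $L^2(\dOm)$, and
determinants are cyclic. The work lies in justifying this for unbounded $V$. In
\cite{GLMZ05}, $H^2$-regularity is proved by layer potentials, and the domains
of fractional powers are located by interpolation. Extension and trace theorems
in fractional Sobolev spaces are then combined with the Kato--Seiler--Simon
inequality. Finally, $V$ is factored in two different ways, which leads to the
ideals $\cB_{12}$ and $\cB_{12/5}$, and is approximated by more regular
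potentials. With tools of the same kind, Gesztesy, Mitrea, and Zinchenko
\cite{GMZ07} (see also \cite{GMZ09}) treated convex domains and domains with a
uniform exterior ball condition. They also considered other dimensions, other
$L^p$-classes, and Dirichlet-to-Neumann maps, which we do not discuss. In
\cite{GMZ10} they obtained a version for nonlocal trace class interactions on
Lipschitz domains.

We deduce the local case from a nonlocal one. Let $E_j$ be the dyadic spectral
projections of the Dirichlet Laplacian. Each $E_jV$ extends to a
Hilbert--Schmidt operator, and for Hilbert--Schmidt perturbations the algebra
applies as it stands. The trace inequality in $H^1(\Om)$, summed over an
orthonormal basis, leads to the bound $O(2^{-j/16})$ for the contribution of
$E_jV$. This one estimate gives both trace ideal assertions and the determinant
formula. None of the analytic machinery listed above is needed, and $\Om$ may be
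any Lipschitz domain with compact boundary. We are not aware of an earlier proof
for all such domains.

The paper is arranged as follows. Section \ref{s2} defines the operators and
collects some essentially classical facts, with proofs. Section \ref{s3}
contains the dyadic estimate and the main result, Theorem \ref{t3.3}. Appendix
\ref{sA} derives the three inequalities for the free Laplacians that we use
directly from their quadratic forms.

Our notation is as follows. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the
scalar product (antilinear in the first entry) and norm of $L^2(\Om)$, and add
the subscript $\dOm$ for those of $L^2(\dOm)$, formed with surface measure. The
operator norm is also written $\|\cdot\|$. The symbols $\cB_1$, $\cB_2$,
$\rho(\cdot)$, and $I$ stand for the trace class, the Hilbert--Schmidt class, the
resolvent set, and the identity. A bar over an operator means closure. Functions
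are identified with maximally defined multiplication operators, so $V^*$
multiplies by the complex conjugate of $V$.

We use the following textbook facts (see \cite[Chs.\ 2, 3, 9]{Si05}). The map
$X\mapsto{\det}_2(I+X)$ is continuous on $\cB_2$, vanishes exactly when $I+X$
is not invertible, and satisfies
\begin{equation} \label{1.1}
{\det}_2((I+X)(I+Y))={\det}_2(I+X)\,{\det}_2(I+Y)\,e^{-\tr(XY)},
\quad X,Y\in\cB_2.
\end{equation}
For bounded $X,Y$, cyclicity holds: ${\det}_2(I+XY)={\det}_2(I+YX)$ if both
products lie in $\cB_2$, and $\tr(XY)=\tr(YX)$ if both lie in $\cB_1$. If
$X\in\cB_p$, $p=1,2$, and orthogonal projections $P_m$ tend strongly to $I$,
then $P_mX$ and $XP_m$ tend to $X$ in $\cB_p$.

\section{Schr\"odinger Operators with Square Integrable Potentials} \label{s2}

The following assumptions are in force throughout.

\begin{hypothesis} \label{h2.1}
$(i)$ $\Om\subset\bbR^n$, $n\in\{2,3\}$, is a Lipschitz domain, bounded or not,
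whose boundary is compact and nonempty. \\
$(ii)$ $V\in L^2(\Om)$ is complex-valued. We put $v=|V|^{1/2}$ and
$u=e^{i\arg V}v$.
\end{hypothesis}

We take for granted the basic properties of $H^1(\Om)$ (see
\cite[Sects.\ 1.4, 1.5]{Gr85}; a cutoff extends them to unbounded $\Om$).
Restrictions of $C_0^\infty(\bbR^n)$-functions are dense in $H^1(\Om)$. The trace
$\ga_D\colon H^1(\Om)\to L^2(\dOm)$ has kernel $H^1_0(\Om)$ and dense range.
Moreover,
\begin{equation} \label{2.1}
\|f\|_{L^6}\le C\|f\|_{H^1}, \qquad
\|\ga_Df\|_{\dOm}^2\le C\|f\|\,\|f\|_{H^1}, \qquad f\in H^1(\Om).
\end{equation}
The Neumann trace is defined by Green's formula. That is, $f\in\dom(\ga_N)$ if
$f\in H^1(\Om)$, $\Delta f\in L^2(\Om)$, and there is a (necessarily unique)
$\ga_Nf\in L^2(\dOm)$ with
\begin{equation} \label{2.2}
(\nabla\psi,\nabla f)+(\psi,\Delta f)=(\ga_D\psi,\ga_Nf)_{\dOm},
\quad \psi\in H^1(\Om).
\end{equation}

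Let $H_0^D$ and $H_0^N$ be the self-adjoint operators of the form
$\|\nabla f\|^2$ on $H^1_0(\Om)$ and $H^1(\Om)$, respectively. For one density
argument we also need the Robin Laplacian $H_0^R$, the operator of the form
$\|\nabla f\|^2+\|\ga_Df\|_{\dOm}^2$ on $H^1(\Om)$. All three act as $-\Delta$.

\begin{lemma} \label{l2.2}
Assume Hypothesis \ref{h2.1}\,$(i)$ and let $H_0\in\{H_0^D,H_0^N,H_0^R\}$. Then
$\dom(H_0^D)\subseteq\dom(\ga_N)$, and there is $C=C(\Om)$ such that
\begin{align}
\|f\|_{L^\infty}&\le C\|(H_0+I)f\|^{3/4}\|f\|^{1/4}, && f\in\dom(H_0),
\label{2.3}\\
\|\ga_Df\|_{\dOm}&\le C\|(H_0^N+I)f\|^{1/4}\|f\|^{3/4}, && f\in\dom(H_0^N),
\label{2.4}\\
\|\ga_Nf\|_{\dOm}&\le C\|(H_0^D+I)f\|^{3/4}\|f\|^{1/4}, && f\in\dom(H_0^D).
\label{2.5}
\end{align}
\end{lemma}

When the operator domains lie in $H^2(\Om)$, as in \cite{GLMZ05}, these bounds
amount to Agmon's inequality and the trace inequality in \eqref{2.1}, applied to
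$f$ and $\nabla f$. Appendix \ref{sA} proves them without such information.

\begin{lemma} \label{l2.3}
Assume Hypothesis \ref{h2.1}. \\
$(i)$ If $X$ is bounded in $L^2(\Om)$ and $\|Xf\|_{L^\infty}\le c\|f\|$ for all
$f$, then $\|VX\|_{\cB_2}=\|V^*X\|_{\cB_2}\le c\|V\|$. \\
$(ii)$ Let $G$ be a resolvent of $H_0^D$ or $H_0^N$. Then
$VG,\,\ol{uGv}\in\cB_2$, and
\begin{equation} \label{2.6}
{\det}_2\big(I+\ol{uGv}\big)={\det}_2(I+VG).
\end{equation}
\end{lemma}

\begin{proof}
$(i)$ Let $\{e_i\}$ be an orthonormal basis. Applying the assumption to the
countably many finite combinations of the $e_i$ with complex rational
coefficients gives $\sum_i|(Xe_i)(x)|^2\le c^2$ a.e. Multiply by $|V(x)|^2$ and
integrate. The same bound shows that $X$ has the integral kernel
$\sum_i(Xe_i)(x)\ol{e_i(y)}$.

$(ii)$ By \eqref{2.3}, part $(i)$ applies to $G$ and $G^*$. Thus $G$ has a kernel,
and both $|V(x)G(x,y)|$ and $|G(x,y)V(y)|$ are square integrable. So is their
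geometric mean $|u(x)G(x,y)v(y)|$, whence $\ol{uGv}\in\cB_2$. Let $\chi_k$ be the
indicator function of $\{|V|\le k\}$. Cyclicity, applied to the bounded operators
$uG$ and $v\chi_k$, gives
${\det}_2(I+\ol{uGv}\,\chi_k)={\det}_2(I+\chi_kVG)$. Let $k\to\infty$.
\end{proof}

In particular, $H^D=H_0^D+V$ is defined on all of $\dom(H_0^D)$. From now on we
fix
\begin{equation} \label{2.7}
z\in\rho(H^D)\cap\rho(H_0^D)\cap\rho(H_0^N)
\end{equation}
and abbreviate
\[
G_D=(H_0^D-z)^{-1}, \quad G_N=(H_0^N-z)^{-1}, \quad
A=\ga_NG_D, \quad B=[\ga_DG_N^*]^*.
\]
By Lemma \ref{l2.2}, $A\colon L^2(\Om)\to L^2(\dOm)$ and
$B\colon L^2(\dOm)\to L^2(\Om)$ are bounded. Since
$H^D-z=(I+VG_D)(H_0^D-z)$, the operator $I+VG_D$ is invertible, and
\begin{equation} \label{2.8}
(H^D-z)^{-1}=G_DL, \quad\text{where } L=(I+VG_D)^{-1}.
\end{equation}

The resolvent identity in the next lemma is that of \cite[Lemma A.3]{GLMZ05},
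which extends \cite[Lemma 6]{Na01}.

\begin{lemma} \label{l2.4}
Assume Hypothesis \ref{h2.1} and \eqref{2.7}. Then $G_D-G_N=BA$, and $\dom(VB)$
is dense in $L^2(\dOm)$.
\end{lemma}

\begin{proof}
Let $f\in\dom(\ga_N)$, $h\in L^2(\Om)$, and $\psi=G_N^*h$. By \eqref{2.2},
\[
(h,f)=(\nabla\psi,\nabla f)-z(\psi,f)
=(\psi,(-\Delta-z)f)+(\ga_D\psi,\ga_Nf)_{\dOm}.
\]
Since $h$ is arbitrary,
\begin{equation} \label{2.9}
f=G_N(-\Delta-z)f+B\ga_Nf.
\end{equation}
For $f\in\dom(H_0^D)$ this is the first assertion. For $f\in\dom(H_0^R)$ we have
$\ga_Nf=-\ga_Df$, so \eqref{2.9} and \eqref{2.3} give $B\ga_Df\in L^\infty(\Om)$.
Hence $\dom(VB)$ contains $\ga_D\dom(H_0^R)$. This set is dense, because
$\dom(H_0^R)$ is dense in the form domain $H^1(\Om)$.
\end{proof}

\section{A Reduction of Perturbation Determinants to the Boundary} \label{s3}

We first carry out the computation of \cite{GLMZ05} with a Hilbert--Schmidt
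operator $Q$ in place of $V$ (compare \cite{GMZ10} for trace class $Q$).

\begin{lemma} \label{l3.1}
Assume Hypothesis \ref{h2.1} and \eqref{2.7}. Let $Q\in\cB_2(L^2(\Om))$ be such
that $I+QG_D$ has a bounded inverse $L_Q$. Then
\begin{equation} \label{3.1}
\frac{{\det}_2(I+QG_N)}{{\det}_2(I+QG_D)}
={\det}_2(I-AL_QQB)\exp\big(\tr(AL_QQG_DQB)\big).
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{l2.4}, $I+QG_N=(I-QBAL_Q)(I+QG_D)$. Apply \eqref{1.1}, and use
cyclicity to move $QB$ to the right in the determinant and in the trace.
\end{proof}

Next we decompose $V$ in the manner of Littlewood and Paley. For $j=0,1,\dots$,
let $E_j$ be the spectral projection of $H_0^D+I$ for $[2^j,2^{j+1})$, so that
$\sum_jE_j=I$ strongly. Put $V_j=(V^*E_j)^*$. By \eqref{2.3} and Lemma
\ref{l2.3}\,$(i)$, $V_j$ is a Hilbert--Schmidt operator. It extends $E_jV$ and
satisfies $V_j=E_jV_j$. The following estimate is the main step.

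\begin{lemma} \label{l3.2}
Assume Hypothesis \ref{h2.1} and \eqref{2.7}. Then, with $C$ independent of $j$,
\begin{equation} \label{3.2}
\|AV_jB\|_{\cB_2}+\|VG_DV_jB\|_{\cB_1}\le C\,2^{-j/16}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{2.5}, \eqref{2.3}, and Lemma \ref{l2.3}\,$(i)$,
\begin{equation} \label{3.3}
\|\ga_NE_j\|\le C2^{3j/4}, \qquad
\|VE_j\|_{\cB_2}=\|V^*E_j\|_{\cB_2}\le C2^{3j/4}.
\end{equation}
As $G_D$ commutes with $E_j$ and $\|G_DE_j\|\le C2^{-j}$, it follows that
\begin{equation} \label{3.4}
\|AE_j\|+\|VG_DE_j\|_{\cB_2}\le C2^{-j/4}.
\end{equation}
Now $(V_jB)^*=\ga_DZ$, where $Z=G_N^*V^*E_j=(E_jVG_N)^*$. The two expressions for
$Z$ give, respectively,
\[
\|(H_0^N+I)Z\|_{\cB_2}\le C2^{3j/4}, \qquad \|Z\|_{\cB_2}\le\|VG_N\|_{\cB_2}.
\]
Apply \eqref{2.4} to $f=Ze_i$, with $\{e_i\}$ an orthonormal basis, square, and
sum over $i$. H\"older's inequality for sums yields
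\begin{equation} \label{3.5}
\|V_jB\|_{\cB_2}=\|\ga_DZ\|_{\cB_2}
\le C\|(H_0^N+I)Z\|_{\cB_2}^{1/4}\|Z\|_{\cB_2}^{3/4}\le C2^{3j/16}.
\end{equation}
Since $V_j=E_jV_j$, the product of \eqref{3.4} and \eqref{3.5} gives \eqref{3.2}.
\end{proof}

We can now prove the multi-dimensional Jost--Pais formula.

\begin{theorem} \label{t3.3}
Assume Hypothesis \ref{h2.1} and let
$z\in\rho(H^D)\cap\rho(H_0^D)\cap\rho(H_0^N)$. Then the closures
\begin{align}
S&=\ol{\ga_N(H_0^D-z)^{-1}V(H^D-z)^{-1}V\big[\ga_D(H_0^N-\ol z)^{-1}\big]^*},
\label{3.6}\\
T&=\ol{\ga_N(H^D-z)^{-1}V\big[\ga_D(H_0^N-\ol z)^{-1}\big]^*} \label{3.7}
\end{align}
exist and satisfy $S\in\cB_1(L^2(\dOm))$, $T\in\cB_2(L^2(\dOm))$, and
\begin{equation} \label{3.8}
\frac{{\det}_2\big(I+\ol{u(H_0^N-z)^{-1}v}\big)}
{{\det}_2\big(I+\ol{u(H_0^D-z)^{-1}v}\big)}={\det}_2(I-T)\,e^{\tr(S)}.
\end{equation}
\end{theorem}

\begin{proof}
Put $P_m=\sum_{j\le m}E_j$ and $Q_m=\sum_{j\le m}V_j$. For $G=G_D,G_N$ we have
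$Q_mG=P_mVG\to VG$ in $\cB_2$. Hence $L_m=(I+Q_mG_D)^{-1}$ exists for large $m$
and tends to $L$ in norm. By Lemma \ref{l3.2}, $AQ_mB$ converges in $\cB_2$ and
$VG_DQ_mB$ converges in $\cB_1$. Therefore
\[
S_m=AL_mQ_mG_DQ_mB=AL_mP_m(VG_DQ_mB)
\]
has a limit $S_\infty$ in $\cB_1$. Since $L_m=I-L_mQ_mG_D$, the operators
\[
T_m=AL_mQ_mB=AQ_mB-S_m
\]
have a limit $T_\infty$ in $\cB_2$. Take $Q=Q_m$ in \eqref{3.1}, let
$m\to\infty$, and use \eqref{2.6}. This gives \eqref{3.8} with
$S_\infty,T_\infty$ in place of $S,T$.

It remains to identify the limits. The products under the bars in \eqref{3.6} and
\eqref{3.7} both have domain $\dom(VB)$. For $g$ in this domain,
$Q_mBg=P_mVBg\to VBg$, and so
\[
T_\infty g=ALVBg, \qquad S_\infty g=ALVG_DVBg=AVG_DLVBg.
\]
By \eqref{2.8}, the bounded operators $S_\infty$ and $T_\infty$ extend the two
products. Since $\dom(VB)$ is dense by Lemma \ref{l2.4}, they are their closures.
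\end{proof}

\begin{remark} \label{r3.4}
Theorem \ref{t3.3} contains \cite[Theorem 6.11]{GLMZ05}. Domains of class
$C^{1,r}$ are Lipschitz, so we only have to compare the definitions of the
operators.

$(i)$ In \cite{GLMZ05} the free Laplacians are defined on the functions in
$H^2(\Om)$ that satisfy the boundary condition, and the Neumann trace is
$\nu\cdot\ga_D\nabla$, with $\nu$ the outer normal. By Green's formula, this trace
agrees with ours on $H^2(\Om)$, and each of these Laplacians $H_0'$ is a
restriction of our corresponding $H_0$. The theorem in question assumes
$z\in\rho(H_0')$. Then $H_0-z$ is onto, and hence one-to-one, as $H_0$ is
self-adjoint. Since it extends the bijection $H_0'-z$, we get $H_0'=H_0$. No
regularity theorem enters here.

$(ii)$ In \cite{GLMZ05} the perturbed Dirichlet operator is defined, after Kato
\cite{Ka66}, as the operator with resolvent $G-\ol{Gv}\,(I+K)^{-1}uG$ at $\zeta$.
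Here $G=(H_0^D-\zeta)^{-1}$, $K=\ol{uGv}$, and $\zeta\in\rho(H_0^D)$ is any point
at which $I+K$ is invertible. By \eqref{2.6}, $I+VG$ is then invertible too. Since
$(I+K)uG=uG(I+VG)$, this resolvent equals
\[
G-GVG(I+VG)^{-1}=G(I+VG)^{-1}=(H_0^D+V-\zeta)^{-1}.
\]
Thus the operator is our $H^D$. \hfill $\diamond$
\end{remark}

\appendix

\section{Three Inequalities for Laplacians on Lipschitz Domains} \label{sA}

This appendix proves Lemma \ref{l2.2} by classical methods. For \eqref{2.3} we use
Stampacchia's truncation argument \cite{St65}. Square integrability of the normal
derivative on Lipschitz domains goes back to Ne\v{c}as (see \cite{Ne64}), who used
Rellich's identity. We obtain \eqref{2.5} by translating the function into the
domain, a device employed for regularity questions by Savar\'e \cite{Sa98}.

\begin{proof}[Proof of Lemma \ref{l2.2}]
Step 1: The Dirichlet trace. For $f\in\dom(H_0)$,
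\begin{equation} \label{A.1}
\|f\|_{H^1}^2\le(f,(H_0+I)f)\le\|f\|\,\|(H_0+I)f\|.
\end{equation}
Together with \eqref{2.1}, this proves \eqref{2.4}.

Step 2: The supremum. Since $H_0$ commutes with complex conjugation, we may take
$f\ne0$ real. Put $M=\|(H_0+I)f\|$. For $k>0$, let $\psi=(f-k)_+$, let $\mu(k)$ be
the measure of $\{f>k\}$, and set
\[
\Phi(k)=\int_\Om\psi\,dx=\int_k^\infty\mu(s)\,ds\le\|f\|^2/k.
\]
The function $\psi$ belongs to the form domain of $H_0$. We have
$\nabla\psi\cdot\nabla f=|\nabla\psi|^2$, and $\psi f\ge\psi^2$ both in $\Om$ and
on $\dOm$. Hence \eqref{2.1} and H\"older's inequality give
\[
\|\psi\|_{L^6}^2\le C\|\psi\|_{H^1}^2\le C(\psi,(H_0+I)f)
\le CM\mu(k)^{1/3}\|\psi\|_{L^6}.
\]
It follows that $\Phi(k)\le\mu(k)^{5/6}\|\psi\|_{L^6}\le CM\mu(k)^{7/6}$. As
$\Phi'=-\mu$ a.e., this says that $(\Phi^{1/7})'\le-cM^{-6/7}$ a.e.\ on
$\{\Phi>0\}$, with $c=c(\Om)>0$. So $\Phi$ vanishes beyond
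$k+c^{-1}M^{6/7}\Phi(k)^{1/7}$, and therefore
\[
f\le k+CM^{6/7}\|f\|^{2/7}k^{-1/7} \quad\text{a.e.}
\]
Choosing $k=M^{3/4}\|f\|^{1/4}$, and treating $-f$ in the same way, proves
\eqref{2.3}.

Step 3: The Neumann trace. Let
$f\in\dom(H_0^D)=\{f\in H^1_0(\Om)\,|\,\Delta f\in L^2(\Om)\}$, and let
$\ell_f(\psi)$ denote the left-hand side of \eqref{2.2}. It vanishes for
$\psi\in H^1_0(\Om)$. We claim that
\begin{equation} \label{A.2}
|\ell_f(\psi)|^2\le C\|f\|_{H^1}\|(H_0^D+I)f\|\,\|\ga_D\psi\|_{\dOm}^2,
\quad \psi\in C_0^\infty(\bbR^n).
\end{equation}
Given this, the Riesz representation theorem and density yield
$f\in\dom(\ga_N)$, and \eqref{A.1} yields \eqref{2.5}.

Multiplication by a function in $C_0^\infty(\bbR^n)$ is bounded on $H^1(\Om)$ and
on $\dom(H_0^D)$ with the graph norm. Also, $\ell_f=0$ if $f$ vanishes near
$\dOm$. By a finite partition of unity we may thus assume that $f$, and then also
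$\psi$, has compact support in one boundary chart. We may then replace $\Om$ by
$\{x_n>\varphi(x')\}$, with $\varphi$ Lipschitz on $\bbR^{n-1}$.

Extend $f$ by zero and put $f_t(x)=f(x',x_n-t)$, $t>0$. Then $f_t\in H^1_0(\Om)$,
$\|\nabla f_t\|=\|\nabla f\|$, and $f_t$ vanishes on the strip
$\Sigma_t=\{0<x_n-\varphi(x')<t\}$. Therefore
\begin{equation} \label{A.3}
\begin{split}
\int_{\Sigma_t}|\nabla f|^2\,dx&\le\|\nabla(f-f_t)\|^2
=2\Re\,(\nabla(f-f_t),\nabla f)\\
&=-2\Re\,(f-f_t,\Delta f)\le2t\,\|\nabla f\|\,\|\Delta f\|.
\end{split}
\end{equation}
On $\Om$, let $\eta_t=(1-(x_n-\varphi(x'))/t)_+$. This function vanishes off
$\Sigma_t$ and satisfies $0\le\eta_t\le1$ and $|\nabla\eta_t|\le C/t$. Since
$(1-\eta_t)\psi\in H^1_0(\Om)$,
\[
\ell_f(\psi)=\ell_f(\eta_t\psi)=(\psi\nabla\eta_t,\nabla f)+o(1)
\quad\text{as } t\downarrow0.
\]
The Cauchy--Schwarz inequality and \eqref{A.3} now give
\[
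|\ell_f(\psi)|^2\le C\|\nabla f\|\,\|\Delta f\|\,
\lim_{t\downarrow0}\frac1t\int_{\Sigma_t}|\psi|^2\,dx.
\]
The limit equals
$\int_{\bbR^{n-1}}|\psi(x',\varphi(x'))|^2\,dx'\le\|\ga_D\psi\|_{\dOm}^2$, and
\eqref{A.2} follows.
\end{proof}

\end{document}
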